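\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\hD}{\hat{D}}
\newcommand{\hF}{\hat{F}}
\newcommand{\hG}{\hat{\Gamma}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\co}{\mathfrak{co}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}
\title{Einstein--Weyl geometry, special holonomy\\ and the dKP equation in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
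Einstein--Weyl (EW) spaces with a parallel field of null lines are classified locally, in every
dimension $n+2\geq3$ and every signature. If $n\neq2$, such a space is the same thing as a solution of one
scalar equation of dispersionless Kadomtsev--Petviashvili (dKP) type, posed on a one-parameter
family of $n$-dimensional EW spaces. Four dimensions are exceptional: there is a larger class,
governed by a determined system of four equations.

The EW spaces with a constant weighted vector are found for all weights. Every weight occurs once the
dimension exceeds three. The weight $-n/2$ leads to the dKP equation, and the other weights to
linear equations, apart from one case in four dimensions.

In Lorentzian signature these results cover all non-closed EW spaces with special holonomy.
The complete list of their holonomy algebras is obtained, and each algebra is realised by an example.
\end{abstract}

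\section{Einstein--Weyl spaces in $n+2$ dimensions}
Dunajski, Mason and Tod \cite{DMT} proved that a three-dimensional Einstein--Weyl (EW) space with a
constant weighted vector is locally of the form
\begin{equation}\label{dmt}
g=\d y^2-4\d x\d t-4u\,\d t^2,\qquad \nu=-4u_x\d t,\qquad\mbox{where}\qquad (u_t-uu_x)_x=u_{yy},
\end{equation}
and that, unless the space is flat, the vector is null and of weight $-1/2$. Our purpose is to solve the
same problem with no restriction on the dimension, the signature or the weight, and then to dispense with
the weighted vector altogether.

In three dimensions Godli\'nski and Nurowski \cite{GN} showed that reduced holonomy already leads to
(\ref{dmt}). In dimension $n+2>3$ the earlier results need further assumptions.
Meessen, Ort\'\i n and Palomo-Lozano \cite{MOP}, and Dikarev and Galaev \cite{DG}, treat Lorentzian
EW spaces with a weighted parallel spinor. Dunajski and Plansangkate \cite{DP} arrive at a single equation,
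(\ref{flat}) below, when there is a constant null vector of weight $-n/2$ and the holonomy of the screen
bundle consists of dilations. Dikarev \cite{Di} lists the holonomy algebras of Lorentzian Weyl connections,
without imposing the EW condition. For Einstein metrics the corresponding problems were solved by
Galaev and Leistner \cite{GL} and by Galaev \cite{G2}, and we borrow several of their devices.

In section 2 we assume only that a field of null lines is parallel, and obtain the general local form of the
EW structure (Theorems \ref{main} and \ref{four}). In section 3 we classify constant weighted vectors
(Theorem \ref{weights}), and section 4 contains examples. In section 5 we show that nothing else has special
holonomy in Lorentzian signature, and find which holonomy algebras occur (Theorem \ref{hol}).
The Ricci tensor is computed in the Appendix.

Let ${\cal W}$ be a connected smooth manifold of dimension $n+2\geq 3$. A Weyl structure consists of a conformal
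class $[g]$, of any signature, and a torsion-free connection $D$ such that
\[
Dg=-2\om\otimes g .
\]
The one-form of \cite{DMT} is $\nu=-2\om$. If $g\to e^{2\phi}g$ then $\om\to\om-\d\phi$, so $F:=\d\om$
is invariant. The structure is called closed if $F\equiv0$. The curvature $R(X,Y)=[D_X,D_Y]-D_{[X,Y]}$ is the sum of
$F(X,Y)\,\mathrm{id}$ and a skew endomorphism. The Ricci tensor
$\Ric(Y,Z):=\mathrm{tr}(X\mapsto R(X,Y)Z)$ therefore splits as
\begin{equation}\label{skew}
\Ric=\Ric^{s}-\frac{n+2}{2}F,
\end{equation}
with $\Ric^s$ symmetric. The EW condition is $\Ric^s=\Lambda g$ for some function $\Lambda$.
A constant vector of weight $m\in\R$ is a non-zero solution of
\[
Dl+m\,\om\otimes l=0 ,
\]
where $l\to e^{m\phi}l$ under rescalings. It spans a line field which is parallel for $D$.

\section{Einstein--Weyl structures from the dKP equation on a background}
Let $h=h_{ij}\d y^i\d y^j$ and $a=a_i\d y^i$, where $i,j=1,\dots,n$, be a Weyl structure in $n$ dimensions which depends
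on a parameter $t$. Its connection $\hD$ has Christoffel symbols
\begin{equation}\label{gamma}
\hG^l_{ij}=\Gamma^l_{ij}+\delta^l_ia_j+\delta^l_ja_i-h_{ij}a^l,
\end{equation}
where $\Gamma^l_{ij}$ belong to the Levi-Civita connection $\nabla$ of $h$. Let $\hat R_{ij}$ be the Ricci tensor of $\hD$,
and $\hF_{ij}=\p_ia_j-\p_ja_i$. Indices are moved with $h$, the symbol $|\cdot|^2$ denotes a full contraction, and a dot stands
for $\p_t$. Put
\[
k_{ij}:=\tfrac12\dot h_{ij},\qquad \kappa:=h^{ij}k_{ij}.
\]
We shall call $(h,a,\psi)$, where $\psi=\psi(y,t)$, a {\em background} if for some $\rho(y,t)$
\begin{eqnarray}
&&\hat R_{(ij)}=\rho\,h_{ij},\qquad (\p_j-2a_j)\rho+(\nabla^i+(n-4)a^i)\hF_{ji}=0,\label{B1}\\
&&\p_j\psi+\hD_ik_j{}^i-\p_j\kappa-\frac{n+2}{2}\,\dot a_j=0.\label{B2}
\end{eqnarray}
Equations (\ref{B1}) say that $(h,a)$ is EW for each $t$. Indeed, if the first holds, then the twice contracted Bianchi identity
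of $\hD$ is $n-2$ times the second (see \cite{CP}). For $n=2$ the first only defines $\rho$, and the second is the
two-dimensional EW equation of Calderbank \cite{C}. In particular any EW space, taken independent of $t$ and with $\psi=0$, is a background.

Introduce one more coordinate $x$, and let $X_i=\p_i-2xa_i\p_x$. When $\hD$ acts on a tensor which depends on $x$, the derivative $\p_i$ is to be
replaced by $X_i$. The {\em dKP equation on the background} is the following equation for $u(x,y,t)$:
\begin{equation}\label{gdkp}
n(f_t-uf_x)+\hD_i\Big(h^{ij}(X_ju+2a_ju-2x\dot a_j)\Big)+nf(u_x-f)+\kappa u_x
=x^2|\hF|^2-\dot\kappa-|k|^2,
\end{equation}
where
\[
f:=\frac2n\,(u_x-\rho x-\psi).
\]

\begin{theo}\label{main}
Let $u$ solve the dKP equation on a background of dimension $n\geq1$. Then
\begin{equation}\label{normal}
g=h+2\,\d t\,(\d x+2xa+u\,\d t),\qquad \om=a+f\,\d t
\end{equation}
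is an EW structure, and $\p_x$ spans a parallel field of null lines.

Conversely, let $\ell$ be a parallel field of null lines on an EW space of dimension $n+2$.
If $n\neq2$, then near any point the EW structure is of the form {\em(\ref{normal})}, with $\ell$ spanned by $\p_x$.
If $n=2$, this is so if and only if $F(\ell,\ell^\perp)=0$.
\end{theo}
Two lemmas will be needed. The first is a sharper form of \cite[section 5]{DG}, where Kundt coordinates are introduced for Weyl spaces.

\begin{lemma}\label{kundt}
A Weyl structure with a parallel field of null lines $\ell$ is locally of the form
\begin{equation}\label{general}
g=h+2\,\d t\,(\d x+A+u\,\d t),\qquad \om=a+f\,\d t,\qquad a:=\tfrac12\p_xA,
\end{equation}
where $\ell$ is spanned by $\p_x$, the metric $h=h_{ij}(y,t)\d y^i\d y^j$ does not depend on $x$, and $A=A_i\d y^i$, $u$, $f$ may depend
on all coordinates.
\end{lemma}
\pf The distribution $\ell^\perp$ is parallel, so it is integrable, and equals $\ker\d t$ for some function $t$. Solve an ODE along $\ell$
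to find $g\in[g]$ with $\om(\ell)=0$. The gradient $p$ of $t$ spans $\ell$. In any coordinates $(x,y^i,t)$ with $p=\p_x$
the metric is as in (\ref{general}), except that $h$ might depend on $x$. The tensor $D\,\d t$ is symmetric, and of the
form $\alpha\otimes\d t$, so it is a multiple of $\d t\otimes\d t$. Since $\om(p)=0$, the Levi-Civita derivative of $\d t$ is
\[
\tfrac12{\cal L}_pg=D\,\d t+\om\otimes\d t+\d t\otimes\om .
\]
The $\d y^i\d y^j$ and $\d y^i\d t$ components of this relation give $\p_xh=0$ and $\om(\p_i)=\frac12\p_xA_i$.\qed

The proof leaves us free to rescale $g$ by a function of $(y,t)$, to reparametrise $t$, to make a $t$-dependent change of the $y^i$,
and to add a function of $(y,t)$ to $x$.

For the general structure (\ref{general}) we use the frame
\[
p=\p_x,\qquad X_i=\p_i-A_i\p_x,\qquad q=\p_t-u\p_x,
\]
in which the non-zero products are $g(p,q)=1$ and $g(X_i,X_j)=h_{ij}$. We define $\hD$, $\hat R_{ij}$ and $\hF_{ij}=F(X_i,X_j)$ from
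(\ref{gamma}) as before, with $X_i$ in place of $\p_i$, and set
\[
B_{ij}:=X_iA_j-X_jA_i,\qquad E_i:=qA_i-X_iu,\qquad \sigma:=u_x-\frac n2f .
\]

\begin{lemma}\label{eqs}
The line field spanned by $p$ is parallel for any structure {\em(\ref{general})}, and
\begin{equation}\label{Dp}
Dp=(2a+u_x\d t)\otimes p .
\end{equation}
The structure is EW if and only if
\begin{eqnarray}
&&(n-2)\,\p_xa_j=0,\label{E1}\\
&&\hat R_{(ij)}=\sigma_xh_{ij},\label{E2}\\
&&X_j\sigma+\hD_i\big(k_j{}^i+\tfrac12B_j{}^i\big)-\p_j\kappa-\frac{n+2}{2}\,qa_j=0,\label{E3}\\
&&\hD_iE^i-n\,qf+nf(f-u_x)-\kappa u_x-\dot\kappa-|k|^2+\tfrac14|B|^2=0.\label{E4}
\end{eqnarray}
Equations {\em(\ref{E1})--(\ref{E3})} alone say that the trace-free part of $\Ric^s$ is a multiple of $\d t^2$.
\end{lemma}
The proof is given in the Appendix.

\medskip\noindent
{\bf Proof of Theorem \ref{main}.}
Start from (\ref{general}), and note that $F(p,X_j)=\p_xa_j$. This vanishes for (\ref{normal}). It also vanishes under the hypotheses of the converse,
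by (\ref{E1}) if $n\neq2$ and by assumption if $n=2$. So in all cases $A=2xa+b$, where $a$ and $b$ do not depend on $x$.

As in \cite{GL}, keep $x$ and $t$, and choose new $y^i$ which are constant along $\p_t-b^i\p_i$. This vector field is the new $\p_t$, and it is
orthogonal to the $\p_i$ at $x=0$. Hence $b=0$ in the new coordinates, and
\[
B_{ij}=2x\hF_{ij},\qquad E_i=2x\dot a_i-2a_iu-X_iu .
\]
The left hand side of (\ref{E2}) is now the symmetrised Ricci tensor of $(h,a)$, and is independent of $x$. Thus (\ref{E2}) is equivalent to the first equation of (\ref{B1})
together with $\sigma=\rho x+\psi(y,t)$, which is the stated formula for $f$. Next,
\[
X_j\sigma=x(\p_j-2a_j)\rho+\p_j\psi,\qquad \tfrac12\hD_iB_j{}^i=x(\nabla^i+(n-4)a^i)\hF_{ji}.
\]
So (\ref{E3}) is of first degree in $x$, and its two coefficients are the second equation of (\ref{B1}) and equation (\ref{B2}).
Finally (\ref{E4}) is (\ref{gdkp}).\qed

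\noindent{\bf Remarks:}
\begin{itemize}
\item On the constant flat background (\ref{gdkp}) becomes, after the substitution $(x,u)\to(-2x,-2u)$,
\begin{equation}\label{flat}
u_{xt}-uu_{xx}+\frac{n-2}{n}u_x^2=\Delta u ,
\end{equation}
which is the equation of \cite{MOP,DG,DP}.
\item If $n=1$ and the signature is $(++-)$, the coordinate freedom gives in turn $a=0$, $h=\d y^2$ and $A=0$. Then $\rho=0$, and (\ref{B2}) gives $\psi=\psi(t)$, which is removed by
reparametrising $t$. So there is just one background, and (\ref{normal}) reduces to (\ref{dmt}).
\end{itemize}
Neither (\ref{B2}) nor (\ref{gdkp}) restricts the $n$-dimensional geometry:

\begin{prop}\label{exist}
Assume that all the data below are real analytic, or that they are smooth and $h$ is positive definite.
\begin{enumerate}
\item Any family $(h,a)$ of solutions to {\em(\ref{B1})} is locally, after a $t$-dependent change of the $y^i$, part of a background.
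\item On any background, {\em(\ref{gdkp})} has a local solution with prescribed values of $u>0$ and $u_x$ at $x=0$.
\end{enumerate}
\end{prop}
\pf Take $A=2xa+b(y,t)$ and $\sigma=\rho x+\psi$ with $\psi=-\frac12\nabla^ib_i$, and any $u$. Equations (\ref{E1}) and (\ref{E2}) hold, and the coefficient of $x$ in (\ref{E3})
vanishes by (\ref{B1}). What is left of (\ref{E3}) is an inhomogeneous linear system for $b$, with principal part
\[
-\tfrac12\nabla_j\nabla^ib_i+\tfrac12\nabla^i(\nabla_jb_i-\nabla_ib_j)\ \sim\ -\tfrac12\nabla^i\nabla_ib_j .
\]
In the analytic case it is solved by the Cauchy--Kowalewski theorem. In the definite case the Dirichlet problem on a small ball has a unique solution,
and this depends smoothly on $t$. By the last sentence of Lemma \ref{eqs}, equations (\ref{E1})--(\ref{E3}) survive the change of coordinates which removes $b$. This proves the first part.

The principal part of (\ref{gdkp}) is $(h^{ij}X_iX_j+2qp)u$, which is that of the wave operator of $g$. At $x=0$ we have $g^{-1}(\d x,\d x)=-2u<0$. So the
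hypersurface is non-characteristic, and it is space-like if $h$ is positive definite. Now apply the Cauchy--Kowalewski theorem, or the local existence theorem for quasi-linear wave equations.\qed

\subsection{The four-dimensional case}
If $n=2$ then (\ref{E1}) is empty. One might expect the remaining equations to force $\p_xa=0$, but they do not.
Let $\Box:=X^iX_i+2qp$.

\begin{theo}\label{four}
The four-dimensional EW structures with a parallel field of null lines are locally those of the form {\em(\ref{general})} in which $h$ has constant coefficients,
$f=u_x-\sigma$, $\sigma=s-\frac12X^iA_i$, and the four functions $(A_1,A_2,u,s)$ satisfy
\begin{equation}\label{system}
\begin{split}
s_x&=-\tfrac12|\p_xA|^2,\\
\Box A_j&=2X_js+B_{ji}\,\p_xA^i,\\
\Box u&=2qs+2E^i\p_xA_i-2\sigma f+\tfrac14|B|^2 .
\end{split}
\end{equation}
The seven functions $A_j,\p_xA_j,u,u_x,s$ can be given arbitrary analytic values on $x=0$, subject to $|A|^2\neq2u$. There are solutions with $F(\ell,\ell^\perp)\neq0$.
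\end{theo}
\pf Use isothermal coordinates, depending on $t$, and a rescaling of $g$ to make $h$ constant. Then $k=0$, and (\ref{gamma}) with $n=2$ gives
\[
\hat R_{(ij)}=-(X^la_l)h_{ij},\qquad \hD_iB_j{}^i=X^iB_{ji},\qquad \hD_iE^i=X^iE_i+2a^iE_i .
\]
The commutators (\ref{brackets}) give
\begin{gather*}
\p_x(X^iA_i)=2X^ia_i-4|a|^2,\qquad X^iB_{ji}=X_j(X^iA_i)+2B_{ji}a^i-X^iX_iA_j,\\
X^iE_i=q(X^iA_i)+2a^iE_i-X^iX_iu .
\end{gather*}
On substituting these, (\ref{E2}), (\ref{E3}) and (\ref{E4}) become the three lines of (\ref{system}).

The coefficient of $\p_x^2$ in $\Box$ is $|A|^2-2u$. Where it is non-zero we can solve (\ref{system}) for $s_x$, $\p_x^2A_j$ and $u_{xx}$, and the Cauchy--Kowalewski
theorem applies. For the data $A=\p_xA=0$, $u=1$, $u_x=0$, $s=y^1$ we find $F(p,X_1)=\frac12\p_x^2A_1=-\frac12$ at $x=0$.\qed

\section{Constant weighted vectors}
We first deal with parallel distributions which are non-degenerate. In Riemannian signature the next result is due to Belgun and Moroianu \cite{BM} and
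Grabbe \cite{Gr}. The proof below works in any signature.

\begin{prop}\label{product}
Suppose that the tangent bundle of an EW space is an orthogonal sum $T_1\oplus T_2$ of parallel distributions of ranks $n_1,n_2\geq1$.
Then $F=0$, unless $n_1=n_2=2$.
\end{prop}
\pf Both distributions are integrable. Let $(z,y)$ be product coordinates, with $Z$ and $Y$ coordinate vector fields in $T_1$ and $T_2$. Then $D_YZ=D_ZY$ lies in
$T_1\cap T_2=0$. Hence the conformal class of $g|_{T_1}$ is independent of $y$, that of $g|_{T_2}$ is independent of $z$, and after a rescaling
\begin{equation}\label{cp}
g=e^{2\phi(z,y)}g_1(z)+g_2(y),\qquad \om=-\d_y\phi .
\end{equation}
On the leaves of $T_1$ and $T_2$ the connection $D$ is the Levi-Civita connection of $e^{2\phi}g_1$ and of $e^{-2\phi}g_2$ respectively, and $\Ric$ restricts to the Ricci tensors
of these metrics. The mixed components are
\[
\Ric(Y,Z)=-n_1YZ\phi,\qquad \Ric(Z,Y)=n_2YZ\phi .
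\]
We must prove that $YZ\phi=0$. This is immediate if $n_1\neq n_2$, so let $n_1=n_2\geq3$. By Schur's lemma on the leaves, $\Lambda$ depends only on $y$, and
$\Lambda e^{2\phi}$ only on $z$. So $YZ\phi=0$ wherever $\Lambda\neq0$. By continuity it remains to consider an open set on which $\Lambda=0$.

There all the leaves are Ricci-flat, and after redefining $g_1$, $g_2$ and $\phi$ we may assume that $g_1$ and $g_2$ are Ricci-flat too. Put $w=e^{-\phi}$. For fixed $y$ the metric $w^{-2}g_1$ is
Einstein, so the Hessian of $w$ is $cg_1$ for a function $c$. Taking the divergence gives $\d c=n_1\d c$, so $c$ is constant. Thus $w$ is a polynomial of degree at most two along each geodesic of $g_1$.
The same holds for $1/w$ along each geodesic of $g_2$. Restrict $w$ to a product of two geodesics, with parameters $\xi$ and $\zeta$. Interpolating in one variable at a time we get
\[
w=P(\xi,\zeta)/Q(\zeta),\qquad 1/w=\tilde P(\xi,\zeta)/\tilde Q(\xi)
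\]
with polynomials $P,Q,\tilde P,\tilde Q$. Then $P\tilde P=Q(\zeta)\tilde Q(\xi)$, and by unique factorisation $w$ is a function of $\xi$ times a function of $\zeta$. So $\p_\xi\p_\zeta\phi=0$.\qed

We can now give the full extension of the theorem of \cite{DMT}. For a one-form $V$ on a background write $\delta_jV:=(\nabla^i+ja^i)V_i$, and let $\d$ act in the variables $y^i$ only
when it appears under $\delta_j$.

\begin{theo}\label{weights}
A constant vector of weight $m$ on a non-closed EW space is null. The EW structures with a constant null vector of weight $m$ are locally the following, the vector being $\p_x$.
\begin{enumerate}
\item[\em(i)] $m=-n/2$. The structure is {\em(\ref{normal})} with $\rho=\psi=0$ and $u$ any solution of {\em(\ref{gdkp})}. If $n\neq4$ then also $a=0$, so $h$ is Ricci-flat.
\item[\em(ii)] $m\neq-n/2,\,-2$. The structure is {\em(\ref{normal})} on a background with $a=0$, $\rho=0$. Here $f=-\psi/(m+n/2)$ and $u=-mfx+u_0(y,t)$, where
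\[
\Delta_hu_0=n(1+m)f^2+m\kappa f-n\dot f-\dot\kappa-|k|^2 .
\]
\item[\em(iii)] $m=-2$ and $n\neq2,4$. The structure is {\em(\ref{normal})} on an arbitrary background. Here $f=f_1x+f_0$ and $u=f_1x^2+2f_0x+u_0(y,t)$, where
$f_1=2\rho/(4-n)$, $f_0=2\psi/(4-n)$ and
\[
\delta_n(\d u_0+2au_0)-nf_1u_0=-n\dot f_0-nf_0^2-2\kappa f_0-\dot\kappa-|k|^2 .
\]
\item[\em(iv)] $m=-2$ and $n=2$. The structure is as in Theorem \ref{four}, with $u_x=2f$.
\end{enumerate}
For each $n\geq2$ and each real $m$ there are non-closed examples.
\end{theo}
In (ii) and (iii) the equation (\ref{gdkp}) becomes a polynomial in $x$, and so looks over-determined. The next lemma removes the extra conditions.

\begin{lemma}\label{ids}
On every background
\begin{eqnarray}
&&\delta_{n-4}(\d\rho-2a\rho)=\frac{4-n}{2}|\hF|^2,\label{I1}\\
&&\delta_{n-2}\Big(\d\psi-\frac{4-n}{2}\dot a\Big)+\frac n2\dot\rho+\kappa\rho=0.\label{I2}
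\end{eqnarray}
\end{lemma}
\pf Apply $\delta_{n-4}$ to the second equation in (\ref{B1}). The term containing $\hF$ contributes $(n-4)\hF_{ji}\nabla^ja^i=\frac12(n-4)|\hF|^2$, which gives (\ref{I1}).
For (\ref{I2}) let $C^l_{ij}=\p_t\hG^l_{ij}$. From (\ref{gamma}),
\[
C^i_{ij}=\p_j\kappa+n\dot a_j,\qquad h_{jl}h^{ir}C^l_{ir}=2\hD_ik_j{}^i-\p_j\kappa+(2-n)\dot a_j .
\]
Contract $\p_t\hat R_{ij}=\hD_lC^l_{ij}-\hD_iC^l_{lj}$ with $h^{ij}$, using $\hD h^{-1}=2a\otimes h^{-1}$. The result is
\[
n\dot\rho+2\kappa\rho=2\,\delta_{n-2}\big(\hD_ik_j{}^i-\p_j\kappa-(n-1)\dot a_j\big),
\]
and (\ref{B2}) turns this into (\ref{I2}).\qed

\noindent{\bf Proof of Theorem \ref{weights}.}
A non-null vector gives a splitting with $n_1=1$, so Proposition \ref{product} proves the first statement. Let $l=\lambda p$ be null.
By (\ref{Dp}) it is constant of weight $m$ if and only if
\[
\d\ln|\lambda|+(m+2)a+(u_x+mf)\d t=0 .
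\]
Thus $\lambda_x=0$. If $m\neq-2$, then $a$ is independent of $x$ and exact in $y$, and we rescale $g$ to make $a=0$. In either case $\lambda$ is now a function of $t$,
and we reparametrise $t$ to make $\lambda=1$. The condition has become
\begin{equation}\label{cond}
(m+2)a=0,\qquad u_x=-mf,\qquad\mbox{so that}\qquad \sigma=-(m+n/2)f .
\end{equation}
It is not affected by the removal of $b$. For $m=-2$ it says that $D\,\d t=0$ (see (\ref{conn})), so it is not affected by rescalings either.
This proves (iv). In the other cases $\p_xa=0$ and Theorem \ref{main} applies, with $\sigma=\rho x+\psi$. Case (i) follows at once.

In case (ii), equation (\ref{B1}) gives $\rho=\rho(t)$. So $f=f_1(t)x+f_0(y,t)$ and $u=-m(\frac12f_1x^2+f_0x)+u_0$. The coefficient of $x^2$ in (\ref{gdkp}) is $-n(1+m/2)f_1^2$.
Hence $f_1=0$ and $\rho=0$. The coefficient of $x$ is then $-m\Delta_hf$, which vanishes by (\ref{I2}). The remaining term is the stated equation for $u_0$.

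In case (iii), (\ref{cond}) gives the stated forms of $f$ and $u$. Then
\[
X_ju+2a_ju-2x\dot a_j=x^2(\p_jf_1-2a_jf_1)+2x(\p_jf_0-\dot a_j)+(\p_ju_0+2a_ju_0).
\]
If $V$ is independent of $x$, then $\hD_i(x^jV^i)=x^j\delta_{n-2j}V$ for each power $j$. So the coefficients of $x^2$ and $x$ in (\ref{gdkp}) are
\[
\delta_{n-4}(\d f_1-2af_1)-|\hF|^2\qquad\mbox{and}\qquad 2\delta_{n-2}(\d f_0-\dot a)+n\dot f_1+2\kappa f_1 .
\]
Both vanish by Lemma \ref{ids}, and the remaining term is the stated equation for $u_0$. The last statement of the theorem is shown by (\ref{anyweight}) below.\qed

\noindent{\bf Remark.} Case (i) contains the structures of \cite{DP}, and the spaces with parallel spinors of \cite{MOP,DG}; that $a$ can survive when $n=4$ was seen in \cite{MOP}.
The EW equations fix the weight of a parallel spinor \cite{DG}, but it is only in three dimensions that they fix the weight of a vector.

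\section{Examples}
\subsection{Constant vectors of arbitrary weight}
Let $n\geq2$, $m\in\R$ and $\varepsilon=-(m+n/2)$. Take
\begin{equation}\label{anyweight}
\begin{split}
g&=\d y_1^2+\dots+\d y_n^2+2\,\d t\,(\d x+\varepsilon y_1^2\,\d y_2+u\,\d t),\qquad \om=y_2\,\d t,\\
u&=-mxy_2+u_0,\qquad u_0=\frac{\varepsilon(\varepsilon-m)}{6}y_1^4+\frac{n(1+m)}{12}y_2^4 .
\end{split}
\end{equation}
Here $a=0$, $\sigma=\varepsilon y_2$ and $B_{12}=2\varepsilon y_1$, so (\ref{E1})--(\ref{E3}) hold. Equation (\ref{E4}) reads
$\Delta u_0=2\varepsilon(\varepsilon-m)y_1^2+n(1+m)y_2^2$, and holds too. By (\ref{cond}) the vector $\p_x$ is constant of weight $m$, and $F=\d y_2\wedge\d t\neq0$.

\subsection{Raising the dimension by two}
Let $(h,a)$ be any EW structure in dimension $n\geq3$, $n\neq4$, with $\hat R_{(ij)}=\rho h_{ij}$. Case (iii) of Theorem \ref{weights}, with $\psi=u_0=0$, shows that
\[
g=h+2\,\d t\Big(\d x+2xa+\frac{2\rho}{4-n}x^2\,\d t\Big),\qquad \om=a+\frac{2\rho}{4-n}x\,\d t
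\]
is EW. In particular each three-dimensional EW space gives an explicit five-dimensional one.

\subsection{Conformal products in four dimensions}\label{ex4}
The proof of Proposition \ref{product} shows that
\[
g=2e^{2\phi}\d t\,\d v+\d y_1^2+\d y_2^2,\qquad \om=-\d_y\phi
\]
is EW if $\phi_{tv}=0$ and $\phi$ is harmonic in $(y_1,y_2)$, since all the leaves are then flat. These are Lorentzian versions of examples in \cite{BM}. Both $\p_v$ and $\p_t$ span parallel null lines.
If $\phi=vy_1$ then $F(\p_v,\p_{y_1})\neq0$, so this is an explicit solution of (\ref{system}) which is not of the form (\ref{normal}) with $\p_x$ along $\p_v$.

\section{Holonomy of Lorentzian Einstein--Weyl spaces}
In this section ${\cal W}$ is simply connected and Lorentzian, $F\not\equiv0$, and $\fg\subset\co(1,n+1)$ is the holonomy algebra of $D$.

An element of $\co(1,n+1)$ which preserves a null line $\ell$ acts on $\ell$ by a scalar $\lambda$. It acts on $\ell^\perp/\ell$ as $\tau\,\mathrm{id}+C$, where $C\in\so(n)$. Put
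\[
\gamma:=\lambda-\frac n2\tau .
\]
The map to $(\tau,\gamma,C)\in\R^2\oplus\so(n)$ is a homomorphism, whose kernel is the ideal $\R^n$ of null rotations. If $\fg$ preserves $\ell$, let $\bar\fg$ be its image in
$\R^2\oplus\so(n)$ and $\fh$ its image in $\so(n)$. The line $\ell$ contains a constant vector of weight $m$ exactly when $\gamma+(m+n/2)\tau=0$ on $\bar\fg$.

A Riemannian holonomy algebra $\fh\subset\so(n)$ is a sum of irreducible factors acting on orthogonal subspaces, and it may also fix a subspace pointwise. We allow $\fh=0$. Call a factor
{\em Ricci-flat} if it is $\mathfrak{su}(j)$ with $j\geq2$, $\mathfrak{sp}(j)$, $\fg_2$ or $\mathfrak{spin}(7)$, in its holonomy representation. A {\em character} of $\fh$ is a linear form vanishing on $[\fh,\fh]$.

\begin{theo}\label{hol}
If a non-closed Lorentzian EW space has $\fg\neq\co(1,n+1)$, then it has a parallel field of null lines, and so is described by Theorem \ref{main} or Theorem \ref{four}.
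The algebra $\fg$ is one of the following, where $\fh$ is a Riemannian holonomy algebra.
\begin{enumerate}
\item[\em(a)] $\fg=\bar\fg\ltimes\R^n$, where $\bar\fg\subset\R^2\oplus\fh$ is given by $\gamma=0$. Each factor of $\fh$ is Ricci-flat, or is $\so(j)$ acting on $\R^j$ with $j\geq3$.
\item[\em(b)] $\fg=\bar\fg\ltimes\R^n$, where $\bar\fg$ is either $\R^2\oplus\fh$, or its subalgebra $\tau=c\gamma+\theta(C)$, with $c\in\R$ and a character $\theta$ not both zero.
At least one factor of $\fh$ is not Ricci-flat.
\item[\em(c)] $n=2$, and $\fg$ is $\R\,\mathrm{id}\oplus\so(1,1)\oplus\so(2)$, or the two-dimensional subalgebra of it which fixes a null covector.
\end{enumerate}
Each algebra in this list is the holonomy algebra of a non-closed Lorentzian EW space.
\end{theo}

We use two published results. The first is the classification of Dikarev \cite{Di}, which rests on that of Leistner \cite{L}.
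It shows that a non-closed Lorentzian Weyl connection with $\fg\neq\co(1,n+1)$ satisfies one of two alternatives. Either $\fg$ preserves a proper non-degenerate subspace; or $\fg$ preserves a null line and contains
$\R^n$, and $\fh$ is a Riemannian holonomy algebra. If $n=2$ and the only invariant splitting is $\R^{1,1}\oplus\R^2$, then $\fg$ is one of the two algebras in (c).

The second concerns the space $\cP(\fh)$ of linear maps $P:\R^n\to\fh$ such that
\[
\la P(X)Y,Z\ra+\la P(Y)Z,X\ra+\la P(Z)X,Y\ra=0 .
\]
Define $r_P(X):=\sum_i\la P(e_i)X,e_i\ra$, where $e_i$ is an orthonormal basis. Let $\cP_0(\fh)$ consist of the $P$ with $r_P=0$, and let $\fh_0$ be the span of their values.
For a Riemannian holonomy algebra the values of $\cP(\fh)$ span $\fh$, and $\cP(\fh)$ is the sum of the corresponding spaces for the factors. These were computed by Galaev \cite[Table 1]{G1}. His table shows that:
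\begin{itemize}
\item $\cP_0(\fh)=\cP(\fh)$ if and only if all factors of $\fh$ are Ricci-flat;
\item a factor contributes itself to $\fh_0$ if it is Ricci-flat or $\so(j)$, $j\geq3$. The factors $\mathfrak u(j)$ and $\mathfrak{sp}(j)\oplus\mathfrak{sp}(1)$, $j\geq 2$, contribute $\mathfrak{su}(j)$ and $\mathfrak{sp}(j)$.
The others contribute nothing.
\end{itemize}
So $\fh_0$ is semisimple, and the condition on $\fh$ in (a) is $\fh=\fh_0$.

\begin{lemma}\label{char}
If $P\in\cP(\fh)$ and $\theta\circ P=-r_P$ for a character $\theta$, then $r_P=0$.
\end{lemma}
\pf Write $\theta(C)=\frac12\sum_i\la Ce_i,Je_i\ra$ with $J$ in the centre of $\fh$. Apply the cyclic identity to $(X,e_i,Je_i)$ and sum over $i$. As $J$ is skew and commutes with the values of $P$,
this gives $\theta(P(X))=-r_P(JX)$. Hence $r_P\circ(1-J)=0$, and $1-J$ is invertible.\qed

\begin{lemma}\label{curv}
On an EW space {\em(\ref{general})} put $\rho=\sigma_x$ and $Z=\p_xa$, and let $X,Y$ lie in the span of the $X_i$. The components $(\tau,\gamma,C)$ of the curvature are
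\begin{equation}\label{table}
\begin{array}{lccc}
&\tau&\gamma&C\\
R(p,X):&\la Z,X\ra&(2-\frac n2)\la Z,X\ra&Z\wedge X\\[2pt]
R(p,q):&f_x&\rho&\hF\\[2pt]
R(X,Y):&\hF(X,Y)&(2-\frac n2)\hF(X,Y)&S(X,Y)\\[2pt]
R(X,q):&F(X,q)&-r_P(X)&P(X)
\end{array}
\end{equation}
where $P\in\cP(\fh)$, the endomorphism $\hF$ is $X_i\mapsto\hF_i{}^jX_j$, and $\hF\,\mathrm{id}+S$ is the curvature of $\hD$.
If $n\geq3$ then $Z=0$, and $\hF$ lies in an ideal $\mathfrak i$ of $\so(n)$ contained in $\fh_0$. Moreover $S$ is then the sum of an $\mathfrak i$-valued term and an $\fh$-valued
Riemannian curvature tensor $S_0$, with Ricci tensor $\rho h$.
\end{lemma}
\pf Let $\eta=2a+u_x\d t$. By (\ref{Dp}) the $\lambda$-component of the curvature is $\d\eta$. The $\tau$-component is $F$, so the $\gamma$-component is $\d((2-\frac n2)a+\sigma\d t)$. The first three rows now follow from
(\ref{conn}), together with $\p_xB_{ij}=2\hF_{ij}$.

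The last row defines $P$. Pair the first Bianchi identity for $(X,Y,q)$ with a third vector $Y'$ in the span of the $X_i$, and sum cyclically over $X,Y,Y'$. The terms
$g(R(X,Y)q,Y')=-g(q,R(X,Y)Y')$ cancel, and so do the terms in $F$. What is left is the cyclic identity for $P$. The Bianchi identity for $(p,q,X)$ gives $g(R(p,q)X,q)=\d\eta(X,q)$, so
\[
\Ric(q,X)=\d\eta(X,q)+F(X,q)+r_P(X).
\]
By (\ref{skew}) and the EW condition this equals $\frac12(n+2)F(X,q)$. Hence $(\d\eta-\frac n2F)(X,q)=-r_P(X)$.

Let $n\geq3$, so that $Z=0$ by (\ref{E1}). Regard $S$ as an endomorphism of $\Lambda^2\cong\so(n)$. The standard decomposition of the curvature of a Weyl connection \cite{CP} is
$S=S_0+c_0\,\mathrm{ad}\,\hF$. Here $c_0$ is a non-zero constant, and $S_0$ has the Riemannian symmetries and Ricci tensor $\hat R_{(ij)}=\rho h_{ij}$. The image of $S$ lies in $\fh$, the map $S_0$ is symmetric, and $\mathrm{ad}\,\hF$ is skew.
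Therefore $\la[\hF,\xi],\zeta\ra=0$ for all $\xi,\zeta\in\fh^\perp$. But $\hF\in\fh$ by the second row, so $\mathrm{ad}\,\hF$ preserves $\fh^\perp$. Thus $\hF$ lies in
\[
\mathfrak i:=\{C\in\fh:\ [C,\fh^\perp]=0\},
\]
which is an ideal of $\so(n)$. If $\mathfrak i\neq0$ then either $\fh=\so(n)$, or $n=4$ and $\fh$ is $\mathfrak{su}(2)$ or $\mathfrak u(2)$. In each case $\mathfrak i\subset\fh_0$. Finally $\mathrm{ad}\,\hF$ takes values in $\mathfrak i$, so $S_0$ takes values in $\fh$.\qed

\noindent{\bf Proof of Theorem \ref{hol}.}
If $\fg$ preserves a proper non-degenerate subspace, then by Proposition \ref{product} we are in case (c), and both null lines in $\R^{1,1}$ are preserved.
Otherwise $\fg=\bar\fg\ltimes\R^n$. By the Ambrose--Singer theorem $\bar\fg$ is spanned by the rows of (\ref{table}), transported from all points of ${\cal W}$. For $n\geq3$ note that $P'=S_0(\cdot,Y)$ belongs to $\cP(\fh)$, with $r_{P'}=\rho\la Y,\cdot\ra$.
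We make two claims.
\begin{itemize}
\item {\em If $\gamma=\theta(C)$ on $\bar\fg$ for a character $\theta$, then $\fh=\fh_0$ and $\gamma=0$.}

The last row and Lemma \ref{char} give $P\in\cP_0(\fh)$. If $n\geq3$ then $\rho=\theta(\hF)=0$, because $\hF$ lies in the semisimple algebra $\fh_0$. So $S_0$ takes values in $\fh_0$, and then so does every entry in the last column.
If $n=2$, the first row with $X=Z$ gives $Z=0$. Let $J\in\so(2)$ send $e_1$ to $e_2$, so that $\hF=\hF_{12}J$ and $S(e_1,e_2)=-\rho J$. If $\fh=\so(2)$, the middle rows give $\rho=\theta(J)\hF_{12}$ and
$\hF_{12}=-\theta(J)\rho$. Hence $\rho=\hF=0$ and the last column vanishes, which is impossible; so $\fh=0$. If $n=1$ then $\fh=0$ anyway. In all cases $\fh=\fh_0$ is semisimple, and so $\theta=0$.

\item {\em If all factors of $\fh$ are Ricci-flat, then $\gamma=0$ on $\bar\fg$.}

Now $r$ vanishes on $\cP(\fh)$. If $n\geq3$ this gives $r_P=0$ and $\rho=0$. Also $\fh\neq\so(n)$, so $\hF=0$ unless $n=4$, and in that case the factor $2-n/2$ is zero.
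If $n\leq2$ then $\fh=0$, so $Z$, $\hF$, $S$, $P$ and $\rho$ all vanish. Either way the middle column of (\ref{table}) is zero.
\end{itemize}
The algebra $\bar\fg$ projects onto $\fh$. So it is cut out of $\R^2\oplus\fh$ by relations $c_1\tau+c_2\gamma=\theta(C)$, in which $(c_1,c_2)\neq0$ and $\theta$ is a character.
Suppose that one of them has $c_1=0$. By the first claim $\gamma=0$ and $\fh=\fh_0$. A second relation would then force $\tau=0$, that is $F\equiv0$. This is case (a).
If no relation has $c_1=0$, then there is at most one relation, and $\gamma\neq0$ on $\bar\fg$. By the second claim this is case (b).

It remains to realise the algebras. For (a) and (b) we adapt the polynomial metrics of \cite{G2}. Choose a smooth curve $t\mapsto(\alpha_t,P_t)$ in $(\R^n)^*\oplus\cP(\fh)$. Let $h$ be Euclidean, and
\[
f=\alpha_t(y),\qquad \sigma=-r_{P_t}(y),\qquad B_{ij}=2\la P_t(y)e_i,e_j\ra,\qquad u=x\Big(\sigma+\frac n2f\Big)+u_0(y,t).
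\]
The cyclic identity says that $B$ is closed in $y$, so $B=\d_yA$ with $A$ independent of $x$ and quadratic in $y$. Equations (\ref{E1})--(\ref{E3}) hold. Since $f$ and $\sigma$ are linear in $y$, equation (\ref{E4}) does not involve $x$.
It equates $\Delta u_0$ to a polynomial in $y$ with coefficients smooth in $t$, and so has a solution of the same kind. This gives an EW structure on $\R^{n+2}$.

By (\ref{conn}), the $(\tau,\gamma,C)$ components of its connection form are $\Theta_t(y)\,\d t$, where
\[
\Theta_t=(\alpha_t,\,-r_{P_t},\,P_t):\R^n\longrightarrow\R^2\oplus\fh
\]
is linear. This form vanishes along the $t$-axis, and its curvature there takes the values $\Theta_t(e_i)$. So $\bar\fg$ is exactly the Lie algebra generated by the images of the $\Theta_t$. We let the curve span
\begin{itemize}
\item the subspace $(\R^n)^*\oplus\cP_0(\fh)$, for (a);
\item the whole of $(\R^n)^*\oplus\cP(\fh)$, for the first algebra in (b);
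\item the subspace $\alpha=-c\,r_P+\theta\circ P$, for the second algebra in (b).
\end{itemize}
In each case $\bar\fg$ projects onto $\fh$. In (b) some $P$ has $r_P\neq0$, so by Lemma \ref{char} there is no relation $\gamma=\theta'(C)$. Hence $\bar\fg$ is the required algebra, and $F\not\equiv0$.
If $n\neq2$ then $\fg$ contains $\R^n$, by Proposition \ref{product} and \cite{Di}. If $n=2$, let the curve vanish on some interval, and take $u_0=\beta(t)y_1y_2$ there, with $\beta$ a bump function.
That region is a plane wave whose curvature spans $\R^2$.

For (c) use section \ref{ex4}, where $D\,\d t=-2\phi_t\,\d t\otimes\d t$ and $D\,\d v=-2\phi_v\,\d v\otimes\d v$. If $\phi=vy_1$ then $\d t$ is parallel, and we get the smaller algebra.
If $\phi=vy_1+ty_2$ then neither $\phi_t\d t$ nor $\phi_v\d v$ is closed. So no multiple of $\d t$ or $\d v$ is parallel, and we get the larger one.\qed

\noindent{\bf Remark.} For $n=1$ the list has one entry, namely (a) with $\fh=0$, and we recover the results of \cite{DMT,GN}. For each $n\geq2$ the first algebra in (b) gives EW spaces which have a parallel null direction
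but no constant weighted vector.

\section{Outlook}
Our normal forms are local, and we have not asked which of them occur on compact manifolds. We make no claim that (\ref{gdkp}) or (\ref{system}) is integrable for $n\geq2$, and for (\ref{system})
we have solved the Cauchy problem only with analytic data. Outside Lorentzian signature Theorems \ref{main}, \ref{four} and \ref{weights} settle the case of parallel line fields, but there may also be parallel
null distributions of higher rank. Their classification remains open.

\section*{Appendix}
We prove Lemma \ref{eqs}. The frame $(p,X_i,q)$ has commutators
\begin{equation}\label{brackets}
[p,X_i]=-2a_ip,\qquad [p,q]=-u_xp,\qquad [X_i,X_j]=-B_{ij}p,\qquad [q,X_i]=-E_ip .
\end{equation}
Put $M_{ij}:=k_{ij}+fh_{ij}+\frac12B_{ij}$. The Weyl connection of (\ref{general}) is
\begin{equation}\label{conn}
\begin{array}{lll}
D_pp=0,& D_pX_j=0,& D_pq=0,\\[3pt]
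D_{X_i}p=2a_ip,& D_{X_i}X_j=\hG^l_{ij}X_l-M_{ij}p,& D_{X_i}q=M_i{}^jX_j,\\[3pt]
D_qp=u_xp,& D_qX_j=M_j{}^lX_l-E_jp,\quad& D_qq=E^jX_j+(2f-u_x)q .
\end{array}
\end{equation}
Indeed, these formulae are torsion-free by (\ref{brackets}), and they satisfy $Dg=-2\om\otimes g$ with $\om(p)=0$, $\om(X_i)=a_i$, $\om(q)=f$. The first column is (\ref{Dp}).

All the commutators are multiples of $p$, and $D_p$ kills the frame. So $R(U,V)=D_UD_V-D_VD_U$ when all the vectors involved belong to the frame. Taking traces gives
\begin{eqnarray*}
&&\Ric(p,p)=0,\qquad \Ric(X_j,p)=2\p_xa_j,\qquad \Ric(q,p)=u_{xx},\qquad \Ric(X_i,X_j)=\hat R_{ij}-\p_xM_{ij},\\
&&\Ric(X_j,q)=\hD_iM_j{}^i-X_j(M_i{}^i)-X_j(2f-u_x),\\
&&\Ric(q,q)=\hD_iE^i+(2f-u_x)M_i{}^i-q(M_i{}^i)-M_i{}^jM_j{}^i .
\end{eqnarray*}
We also have
\begin{gather*}
F(p,X_j)=\p_xa_j,\qquad F(p,q)=f_x,\qquad F(X_j,q)=X_jf-qa_j,\\
M_i{}^i=\kappa+nf,\qquad M_i{}^jM_j{}^i=|k|^2+2\kappa f+nf^2-\tfrac14|B|^2 .
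\end{gather*}
Now use (\ref{skew}). It gives $\Ric^s(p,X_j)=\frac12(2-n)\p_xa_j$, whose vanishing is (\ref{E1}). It also gives
\[
\Ric^s(p,q)=u_{xx}-\frac{n+2}{2}f_x=\sigma_x-f_x,\qquad \Ric^s(X_i,X_j)=\hat R_{(ij)}-f_xh_{ij} .
\]
These two determine the same $\Lambda$ exactly when (\ref{E2}) holds. Finally $\Ric^s(X_j,q)$ and $\Ric^s(q,q)$ are the left hand sides of (\ref{E3}) and (\ref{E4}), while $g(X_j,q)=g(q,q)=0$.\qed

\end{document}
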